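\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\vac}{|0\rangle}
\newcommand{\cav}{\langle 0|}

\title{An exact uncertainty relation for a smoothed horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The energy and entropy of quantum fields outside a horizon diverge when the observable region has a sharp edge, and it has been argued from examples that the uncertainty principle is responsible. We derive the corresponding inequality, with its best constant. In any conformal field theory in $d\ge3$ dimensions, free or interacting, we find the smallest vacuum fluctuations that the momentum, the energy and the modular Hamiltonian of the observable region can have when its boundary is smoothed over a distance $w$. The minimum is taken over all modifications of the boundary by observables of range $w$. It depends on the theory only through the central charge $C_T$, and it is attained by smoothing in time alone. The result is exact at finite $w$ for the de Sitter horizon and for the throat of a near extremal black hole. In four dimensions it shows that, at leading order in $w$, no such smoothing brings the heat capacity of a horizon of area $A$ below $8cA/(3\pi w^2)$, where $c$ is the Weyl anomaly coefficient.
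\end{abstract}

\section{Introduction}
\label{intro}

A sharp horizon makes the fields outside it fluctuate without limit. Brustein and Kupferman \cite{BK} proposed that this is an instance of position/momentum uncertainty, and that it explains the divergence of black hole entropy. They multiplied one-particle states of a free field by a window function of width $w$, and found for particular windows an energy that grows as $1/w$. They then rewrote the brick wall of 't Hooft \cite{tHooft} as such a window.

In quantum mechanics the uncertainty principle says much more than that some narrow wave packets have large momenta. It is an inequality which holds for every packet. It follows from a commutator. It has a best constant, and we know which packets attain it. For a horizon the analogous question is: given that the boundary is resolved to a distance $w$, how small can the fluctuations be made? A calculation with one window cannot answer this, because another window, or a quite different regulator, might do better.

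We will answer the question for every conformal field theory (CFT) in $d\geq 3$ spacetime dimensions. We allow the boundary to be smoothed in space and in time, and to be modified by arbitrary observables, provided that each of them fits in a ball of diameter $w$ centered on the boundary. The main result is eqs.~(\ref{mainB})--(\ref{mainE}), which give the exact minima for a spherical horizon at finite width. For a large horizon of area $A$ in four dimensions they imply
\begin{equation}
(\Delta P)^2\ge\frac{64\,c}{3\pi^3}\,\frac{A}{w^4},\qquad
(\Delta H)^2\ge\frac{64\,c}{9\pi^3}\,\frac{A}{w^4},\qquad
(\Delta K)^2\ge\frac{8\,c}{3\pi}\,\frac{A}{w^2}.
\label{fourd}
\end{equation}
Here $P$, $H$ and $K$ are the smoothed momentum, energy and modular Hamiltonian of the observable region, and $c$ is the Weyl anomaly coefficient, equal to $1/120$ for a real scalar. Each inequality is the Heisenberg relation for a pair of conjugate operators, and none of the constants can be improved. The optimal boundary turns out to be perfectly sharp in space. All of the smoothing is done in time.

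We begin by reviewing what is known about fluctuations at a horizon. Next we define a smooth partition, state the bounds and prove them, first for windows in time and then in general. We then apply them to Rindler space and to black holes, and compare with the brick wall. The calculations are collected in three appendices.

\section{Entropy and its fluctuations at the horizon}
\label{review}

The fields outside a horizon in equilibrium are in a thermal state. Formally $\rho=e^{-K}/Z$, where the modular Hamiltonian $K$ is $2\pi$ times the boost energy of the exterior. The entropy and the heat capacity are
\begin{equation}
S=\langle K\rangle+\ln Z,\qquad C=\langle K^2\rangle-\langle K\rangle^2 .
\end{equation}
So $C$ is the variance of the operator whose mean is the entropy. Both diverge as the area of the horizon in units of a cutoff. We will study $C$, which does not involve $\ln Z$ and keeps its meaning as a variance when $K$ is smoothed.

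That fluctuations in a subvolume require a smoothed boundary goes back to Heisenberg \cite{Heisenberg}, and Bekenstein made the same point for horizons \cite{Bekenstein}. Brustein and Yarom \cite{BY} computed the fluctuations of the energy and the boost energy of a free field in half of space with an exponential momentum cutoff, and obtained area laws. Perlmutter \cite{Perlmutter} showed that for a sphere in any CFT the cutoff independent part of $C$ is fixed by the stress tensor two-point function. The same quantity is now called the capacity of entanglement \cite{deBoer}, and it has been related to fluctuations of the horizon area \cite{VZ}. Correlators of modular Hamiltonians of different spheres were computed in \cite{Long,Bub}, and the dependence of metric fluctuations at a horizon on the resolution of the probe was estimated in \cite{FSV}.

In all of this work the coefficient of the leading divergence depends on the regulator that is chosen. Sharp bounds are known in two dimensions for the mean of a smeared energy \cite{FH,BW}. Smoothed generators of symmetries have also been constructed abstractly \cite{BDL}, and explicitly for a chiral fermion \cite{CM}. To our knowledge, however, the minimum of the fluctuations over regulators has not been determined. We will see that this minimum gives the area term a universal meaning.

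\section{Momentum, energy and entropy fluctuations for smooth partitions}
\label{fluct}

\subsection{Partitioning a sphere}
\label{partition}

We place a unitary CFT in a box without walls, the unit sphere $S^{d-1}$,
\begin{equation}
ds^2=-dt^2+d\theta^2+\cos^2\theta\,d\Omega_{d-2}^2,\qquad z=\sin\theta .
\label{cyl}
\end{equation}
The observable region $V$ is the hemisphere $z>0$. Its boundary is the equator, of area $\mathcal A=2\pi^{(d-1)/2}/\Gamma(\frac{d-1}{2})$. In section~\ref{BH} the equator will become a horizon. The state is the vacuum $\vac$, and we subtract from every operator its vacuum expectation value, so that $\Delta Q=\|Q\vac\|$.

The sharply restricted energy, boost energy and momentum are
\begin{equation}
H^V(t)=\int_V T^{tt},\qquad B^V(t)=\int_V z\,T^{tt},\qquad P^V(t)=\int_V T^{ti}\,\nabla_i z .
\end{equation}
The modular Hamiltonian of $V$ is $K=2\pi B^V(0)$ \cite{HL,CHM}. The stress tensor is conserved and traceless, and $\nabla_i\nabla_jz=-z\,g_{ij}$. Integration by parts therefore gives $\dot B^V=P^V$ and
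\begin{equation}
\ddot B^V+B^V=D\equiv\oint T^{zz},\qquad \dot H^V=J\equiv\oint T^{tz}.
\label{cons}
\end{equation}
The integrals are over the equator, and the index $z$ denotes its unit normal. On the whole sphere there are no boundary terms. The unrestricted operators are then the Hamiltonian $H$ and $\int z\,T^{tt}=B\cos t+P\sin t$, where $B$ and $P$ are conformal generators. Near the equator these are the boost and the translation normal to it.

We smooth in two steps. Fix a half width $R$ with $0<R<\pi/2$. First we average over time with a smooth real window $h$ supported in $|t|<R$. Writing $B^V[h]=\int dt\,h(t)B^V(t)$, and similarly for $H^V$, we set
\begin{equation}
\begin{array}{lll}
\text{boost:}& Q_0=B^V[h],\quad& \int h\cos t\,dt=1,\quad \int h\sin t\,dt=0,\\[3pt]
\text{momentum:}& Q_0=B^V[h],& \int h\cos t\,dt=0,\quad \int h\sin t\,dt=1,\\[3pt]
\text{energy:}& Q_0=H^V[h],& \int h\,dt=1 .
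\end{array}
\label{norm}
\end{equation}
Second, we allow any local change at the boundary. By a \emph{cell} we mean the causal diamond of a ball of radius $R$ in the slice $t=0$, centered at any point of the equator. A \emph{smoothing} of half width $R$ is an operator
\begin{equation}
Q=Q_0+\sum_j X_j ,
\label{smoothing}
\end{equation}
where each $X_j$ is a Hermitian observable localized in some cell, with $X_j\vac$ normalizable. We also admit limits of such sums, such as integrals over the equator, whenever the vectors $Q\vac$ converge. The three types will be called $Q_B$, $Q_P$ and $Q_H$. By causality and eq.~(\ref{norm}), they act as $B$, $P$ and $H$ on observables in $\theta>R$ at $t=0$, and they commute with observables in $\theta<-R$. As in \cite{BK}, no boundary condition is imposed on the fields.

This class is large. A window in space, averaged over a short time, differs from some $Q_0$ by an integral of the stress tensor over the region $|t|+|\theta|<R$. The cells cover this region, so a partition of unity brings the difference to the form (\ref{smoothing}). The same holds for boundary terms made of any other local fields. But the $X_j$ can also be products of fields at different points of a cell, or arbitrary functions of them, and they can differ from cell to cell.

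We will use two standard properties of a CFT. The first is the form of the Euclidean two-point function \cite{OP},
\begin{equation}
\langle T_{\mu\nu}(x)T_{\rho\sigma}(0)\rangle=\frac{C_T}{x^{2d}}\left[\frac{I_{\mu\rho}I_{\nu\sigma}+I_{\mu\sigma}I_{\nu\rho}}{2}-\frac{\delta_{\mu\nu}\delta_{\rho\sigma}}{d}\right],\qquad I_{\mu\nu}=\delta_{\mu\nu}-\frac{2x_\mu x_\nu}{x^2}.
\label{TT}
\end{equation}
In four dimensions $C_T=40c/\pi^4$.

The second is that in a cell the vacuum is thermal, at temperature $1/2\pi$, with respect to the conformal flow $U(s)$ that preserves the cell \cite{HL,BGL}. Precisely, let $\mathfrak h$ be the closure of the real vector space of states $X\vac$, with $X$ Hermitian and localized in the cell. Then for $\xi,\zeta\in\mathfrak h$ there is a complex measure $\mu$ such that
\begin{equation}
\langle\xi|U(s)|\zeta\rangle=\int e^{i\nu s}d\mu(\nu),\qquad
\langle\xi|U(s)|\zeta\rangle^*=\int e^{i\nu s}e^{-2\pi\nu}d\mu(\nu).
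\label{KMS}
\end{equation}

\subsection{The smallest fluctuations}
\label{result}

Let $k=\sin R$ and $k'=\cos R$, and define
\begin{equation}
\Lambda=\frac{\mathcal A^2\,C_T}{2^d\,d(d+1)},\qquad
\mathcal I[f]=\int_0^\infty\frac{f(\eta)\,d\eta}{(\sinh^2\eta+k^2)^{(d+1)/2}},\qquad
\beta_p=\frac{\sqrt\pi\,\Gamma(\frac p2)}{\Gamma(\frac{p+1}{2})}.
\end{equation}
Our main result is that \emph{every smoothing of half width $R$ satisfies}
\begin{align}
(\Delta Q_B)^2&\ \ge\ v_B\equiv\Lambda\,\frac{k'^{\,d}\ \mathcal I[\sinh^2\eta]}{F(-\frac12,\frac12;\frac d2;k^2)},\label{mainB}\\[3pt]
(\Delta Q_P)^2&\ \ge\ v_P\equiv d\,\Lambda\,\frac{k'^{\,d-2}\ \mathcal I[\cosh^2\eta]}{F(\frac12,\frac32;\frac d2+1;k^2)},\label{mainP}\\[3pt]
(\Delta Q_H)^2&\ \ge\ v_H\equiv\frac{d\,\Lambda}{d-1}\,\frac{k'^{\,d}\ \mathcal I[1]}{F(\frac12,\frac12;\frac d2+1;k^2)},\label{mainH}\\[3pt]
\cav Q_B\,H\,Q_B\vac&\ \ge\ v_E\equiv\tfrac12\,\Lambda\,\beta_{d-1}\cot^{d-1}R,\label{mainE}
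\end{align}
\emph{and each of the four bounds is the best possible.} Here $F$ is the hypergeometric function ${}_2F_1$.

The last quantity is the energy of the state created by a smoothed operator, so it is the counterpart of the smoothed energy of \cite{BK}. It also has a direct meaning. In the state $e^{-isQ_B}\vac$ the observable region is shifted in boost time relative to the hidden one. To second order in $s$ this costs an energy of at least $s^2v_E$.

\subsection{Windows in time}
\label{time}

We start with $Q=Q_0$. By eq.~(\ref{cons}) the correlators of the restricted operators are determined by the stress tensor on the equator. In appendix~\ref{appA} we find
\begin{align}
\cav B^V(t)B^V(0)\vac&=2^d\Lambda\sum_{n\ge0}\frac{(d)_n}{n!}\,\frac{e^{-i\omega t}}{\omega^2-1},&&\omega=d+2n,\label{BB}\\
\cav H^V(t)H^V(0)\vac&=\frac{2^{d+1}d\,\Lambda}{d-1}\sum_{n\ge0}\frac{(d+1)_n}{n!}\,\frac{e^{-i\omega t}}{\omega},&&\omega=d+1+2n,\label{HH}
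\end{align}
where $(d)_n=\Gamma(d+n)/\Gamma(d)$. The optimal windows for the four bounds will be, on $|t|<R$,
\begin{equation}
\begin{aligned}
h_B&=\cos t\,(k^2-\sin^2t)^{(d-3)/2},\qquad& h_P&=\sin t\,(k^2-\sin^2t)^{(d-3)/2},\\
h_H&=(k^2-\sin^2t)^{(d-1)/2},& h_E&=(k^2-\sin^2t)^{(d-2)/2}.
\end{aligned}
\label{windows}
\end{equation}
We rescale each of them to satisfy eq.~(\ref{norm}), with $h_E$ of boost type, and call the resulting vectors $Q_0\vac$ respectively $\psi_B$, $\psi_P$, $\psi_H$ and $\psi_E$. These windows are not smooth at $t=\pm R$, but the vectors are limits of those made with smooth windows.

The property which singles out these windows is derived in appendix~\ref{appB}. For $|t|<R$,
\begin{equation}
\begin{aligned}
\re\cav B^V(t)|\psi_B\rangle&=v_B\cos t,\qquad&\re\cav B^V(t)|\psi_P\rangle&=v_P\sin t,\\
\re\cav H^V(t)|\psi_H\rangle&=v_H,&\re\cav B^V(t)H|\psi_E\rangle&=v_E\cos t .
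\end{aligned}
\label{key}
\end{equation}
We now treat the three variances together and drop the subscripts. The energy bound needs one more approximation, which is given at the end of appendix~\ref{appB}. Integrating eq.~(\ref{key}) against any window that obeys eq.~(\ref{norm}) gives
\begin{equation}
\re\langle\psi|Q_0\vac=v .
\label{overlap0}
\end{equation}

\subsection{General smoothing}
\label{general}

Next we show that the terms $X_j$ do not change this overlap. For every Hermitian $X$ in a cell,
\begin{equation}
\re\langle\psi|X\vac=0 .
\label{overlapX}
\end{equation}

Let $\Sigma$ be the world volume of the equator. Let $\mathcal H_\Sigma$ be the closed complex span of the vectors $T(f)\vac$, where $T(f)=\int_\Sigma f_\mu T^{z\mu}$ and $f$ is smooth with compact support. This space is invariant under time translations, and $H\ge d$ on it. By eq.~(\ref{cons}), $B^V[h]\vac$ and $H^V[h]\vac$ are obtained from $D[h]\vac$ and $J[h]\vac$ by applying $(1-H^2)^{-1}$ and $(iH)^{-1}$. Hence $\psi\in\mathcal H_\Sigma$.

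Suppose first that $X=T(f)$, with $f$ real and supported in $|t|<R$. The overlap $\cav T^{z\mu}|\psi\rangle$ is computed from eq.~(\ref{TT}). It therefore respects the $O(d-1)$ symmetry of the equator and the reflection $z\to-z$. For $\psi_B$ and $\psi_P$ only the component $T^{zz}$ survives, and it can be replaced by its average $D/\mathcal A$. For $\psi_H$ only $T^{zt}$ survives, and it can be replaced by $J/\mathcal A$. Applying $\partial_t^2+1$, or $\partial_t$, to eq.~(\ref{key}) shows that these overlaps have no real part for $|t|<R$. Thus
\begin{equation}
\re\langle\psi|T(f)\vac=0 .
\label{overlapT}
\end{equation}

Now let $X$ be arbitrary, and let $O$ be its cell. Let $\mathfrak k\subset\mathfrak h$ be the closure of the real space of vectors $T(f)\vac$, with $f$ real and supported in $O\cap\Sigma$. The cell is symmetric under $z\to-z$. Its flow therefore maps $O\cap\Sigma$ to itself and preserves the normal direction, and so $U(s)\mathfrak k=\mathfrak k$. Using the real scalar product $\re\langle\cdot|\cdot\rangle$ we decompose
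\begin{equation}
X\vac=\zeta_0+\xi,\qquad \zeta_0\in\mathfrak k,\qquad \xi\in\mathfrak h,\qquad \re\langle\xi|\zeta\rangle=0\ \ \text{for all }\zeta\in\mathfrak k .
\end{equation}
For each $\zeta\in\mathfrak k$ we then have $\re\langle\xi|U(s)|\zeta\rangle=0$ for all $s$. By eq.~(\ref{KMS}) this says that $(1+e^{-2\pi\nu})\,d\mu(\nu)=0$, so $\mu=0$ and $\langle\xi|\zeta\rangle=0$. This step is a version of Takesaki's theorem \cite{Takesaki}. Physically it is the fluctuation-dissipation theorem: if the symmetrized correlator vanishes at all times, so does the response.

It follows that $\langle\xi|T^{z\mu}(x)\vac$ vanishes for $x\in O\cap\Sigma$. We extend this to all of $\Sigma$ by the Reeh--Schlieder argument. The matrix element is the boundary value of a function analytic in $\operatorname{Im}t>0$. Over an open part of the equator this function vanishes on an interval of real $t$, and hence for all $t$. For $\operatorname{Im}t>0$ it is also real analytic along the equator, because the two-point function is analytic at separated Euclidean points. The equator is connected for $d\ge3$, so the function vanishes identically.

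Thus $\xi$ is orthogonal to $\mathcal H_\Sigma$, and in particular to $\psi$. We are left with $\re\langle\psi|X\vac=\re\langle\psi|\zeta_0\rangle$, which is zero by eq.~(\ref{overlapT}). This proves eq.~(\ref{overlapX}).

\subsection{The uncertainty relation}
\label{uncertainty}

Eqs.~(\ref{overlap0}) and (\ref{overlapX}) give $\re\langle\psi|Q\vac=v$ for every smoothing. Since $\psi$ is itself a limit of vectors $Q_0\vac$, we also have $\langle\psi|\psi\rangle=v$. Therefore
\begin{equation}
(\Delta Q)^2=v+\big\|\,Q\vac-\psi\,\big\|^2 .
\label{pythagoras}
\end{equation}
This proves eqs.~(\ref{mainB})--(\ref{mainH}) and their optimality. It also shows that the optimal vector is unique. Once the time average (\ref{windows}) has been taken, any further smoothing that changes $Q\vac$ increases the fluctuations.

We can now identify the conjugate variable. Multiply the Fourier transform of the normalized optimal window by a smooth, odd, imaginary function of $\omega$ which equals $-i/2v$ for $\omega\ge d$. The result is another real window. It defines a Hermitian operator $Y$, linear in the stress tensor, with $Y\vac=-i\psi/2v$. Then
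\begin{equation}
\cav[Y,Q]\vac=i\quad\text{for every smoothing }Q,\qquad (\Delta Y)^2=\frac1{4v},
\end{equation}
and the bound $(\Delta Q)^2\ge v$ is precisely
\begin{equation}
\Delta Y\,\Delta Q\ge\tfrac12 .
\end{equation}
The essential point is that a single $Y$ is conjugate to all smoothings of the given width. For $Q=Q_P$, the operator $e^{-ibQ}$ displaces the observable region by $b$ relative to the hidden one. To first order it shifts $\langle Y\rangle$ by $b$, however the boundary was smoothed. So $Y$ measures the relative position of the two regions. As the boundary narrows the vacuum fixes this position more and more precisely, and the momentum must fluctuate. For $Q_H$ and $Q_B$ the operator $Y$ measures the relative time and the relative boost angle.

\section{Restricted energy and heat capacity of the black hole}
\label{BH}

\subsection{Rindler spacetime}
\label{rindler}

Give the sphere a radius $r$, so that the boundary has width $w=2rR$ and area $A=\mathcal A r^{d-2}$. As $r\to\infty$ at fixed $w$, the equator becomes the edge of a Rindler wedge. Substituting $\sinh\eta=ky$, we find for small $k$
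\begin{equation}
\mathcal I[1]\simeq\mathcal I[\cosh^2\eta]\simeq\frac{\beta_d}{2k^d},\qquad \mathcal I[\sinh^2\eta]\simeq\frac{\beta_d}{2(d-2)k^{d-2}} .
\end{equation}
With $K=2\pi Q_B$, the limits of the bounds per unit area are
\begin{equation}
\frac{(\Delta Q_P)^2}{A}\ge\frac{\kappa_d\,C_T}{w^d},\qquad
\frac{(\Delta Q_H)^2}{A}\ge\frac{\kappa_d\,C_T}{(d-1)\,w^d},\qquad
\frac{(\Delta K)^2}{A}\ge\frac{\pi^2\kappa_d\,C_T}{d(d-2)\,w^{d-2}},
\label{flat}
\end{equation}
and
\begin{equation}
\frac{\cav KHK\vac}{A}\ge\frac{2\pi^{d/2+2}\,C_T}{d(d+1)\,\Gamma(\frac d2)\,w^{d-1}},\qquad\text{where}\quad
\kappa_d=\frac{\pi^{d/2}\,\Gamma(\frac d2)}{(d+1)\,\Gamma(\frac{d-1}2)\,\Gamma(\frac{d+1}2)} .
\end{equation}
Since $\kappa_4=8\pi/15$, this gives eq.~(\ref{fourd}). The optimal window for $K$ becomes $(w^2/4-t^2)^{(d-3)/2}$, which is a semicircle in four dimensions. Profiles of this form are familiar from the theory of the fractional Laplacian \cite{Getoor}.

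The leading divergence does not need exact conformal invariance. In appendix~\ref{appC} we consider a theory whose stress tensor spectral density approaches that of a CFT at high energy. We show that the minimum of $(\Delta K)^2$ over windows in time and in the normal direction is again given by eq.~(\ref{flat}) as $w\to0$. So the two readings of the divergence that were contrasted in \cite{BK} are compatible. The uncertainty principle forces it to occur, and the ultraviolet fixed point determines its coefficient.

\subsection{De Sitter spacetime and the near extremal black hole}

The boost energy and its correlators are unchanged by a Weyl rescaling of the metric, since the anomaly only adds a number. Eq.~(\ref{mainB}) therefore applies without approximation to horizons that are conformal to the equator of (\ref{cyl}).

Multiplying the metric (\ref{cyl}) by $r_h^2/\cos^2t$ gives de Sitter space of radius $r_h$. The domain of dependence of $V$ is the static patch. A boundary of proper width $w$ has $k=\sin(w/2r_h)$.

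Multiplying it instead by $r_h^2/\cos^2\theta$, with $d=4$, gives
\begin{equation}
ds^2=r_h^2\left(\frac{-dt^2+d\theta^2}{\cos^2\theta}+d\Omega_2^2\right).
\end{equation}
This is $AdS_2\times S^2$, the throat of a near extremal Reissner--Nordstr\"om black hole. The exterior is $\theta>|t|$, and $B$ generates its Killing time. For neutral conformal matter the image of $\vac$ is a Hartle--Hawking state. A boundary of proper width $w$ now has $k=\tanh(w/2r_h)$.

In both four dimensional spacetimes $A=4\pi r_h^2$, and the heat capacity $C=(\Delta K)^2$ of the smoothed horizon obeys
\begin{align}
C&\ \ge\ \frac{8c\,(1-k^2)^2}{F(-\frac12,\frac12;2;k^2)}\int_0^\infty\frac{\sinh^2\eta\ d\eta}{(\sinh^2\eta+k^2)^{5/2}}\nonumber\\[3pt]
&\ =\ \frac{8c}{3\pi}\,\frac{A}{w^2}-4c\,\ln\frac{r_h}{w}+O(1).
\label{capacity}
\end{align}
The second line follows because the integral equals $1/(3k^2)+\frac12\ln k+O(1)$.

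There is an independent check on the normalization. At $k=0$ the integral in eq.~(\ref{mainB}) becomes $\int d\eta\,\sinh^{1-d}\eta$, which is the volume of hyperbolic space $\mathbb H^{d-1}$ divided by $\mathcal A$. The variance per unit hyperbolic volume is then $\Lambda/\mathcal A$. This agrees, for every $d$, with eq.~(2.23) of \cite{Perlmutter}, and the logarithm in eq.~(\ref{capacity}) is the known universal term. What is new is the bound on the whole quantity, including the area term.

\subsection{Schwarzschild spacetime and the brick wall}

The Schwarzschild metric is not conformally flat. Here we can only use the Rindler approximation for $w\ll r_h$, as was done in \cite{BK}, and we have not bounded the curvature corrections. In this approximation the least heat capacity is $8cA/(3\pi w^2)$.

Let us compare this with a brick wall at proper distance $w/2$ from the horizon. The WKB count of \cite{tHooft} gives $S=A/(90\pi w^2)$ for each massless bosonic polarization, and so $C=3S=A/(30\pi w^2)$. The power of $w$ is the same, which supports the interpretation of the wall as a smoothing. The coefficients show that the correspondence is not exact. Our minimum is $2/3$ of the brick wall value for a conformal scalar, and $4$ times the brick wall value for a Maxwell field, which has $c=1/10$. Indeed any fixed window applied to the stress tensor gives a variance proportional to $c$, while the WKB count is proportional to the number of polarizations. No single window can therefore reproduce the wall for all fields. The wall is able to go below our bound because it changes the Hamiltonian and the state.

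\section{Summary and conclusions}

We have found the smallest fluctuations of the momentum, energy and modular Hamiltonian of a region whose boundary is resolved to a distance $w$. The bounds hold in every CFT with $d\geq 3$ and for every local way of smoothing the boundary. They are Heisenberg relations between a restricted generator and the relative position of the two sides, and they are saturated by explicit averages over time. The divergence of the heat capacity of a horizon is thus a consequence of the uncertainty principle in a precise sense, and the least possible coefficient of its area law is fixed by $C_T$.

Three questions remain open. We have bounded the fluctuations of the operator whose mean is the entropy, and we have not bounded the mean itself. Our smoothings do not include terms which couple points of the horizon that are much farther apart than $w$, as the abstract generators of \cite{BDL} may do, and such terms could lower the constants. Finally, the exact minimum for a Schwarzschild horizon at finite width is not known.

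\appendix

\section{Details of the correlators}
\label{appA}

Take two points on the equator, separated by an angle $\alpha$ and a Euclidean time $\eta=it>0$, and let $\sigma=2(\cosh\eta-\cos\alpha)$. We write eq.~(\ref{TT}) in polar coordinates, with the logarithm of the radius as Euclidean time. The normal direction is orthogonal to the separation of the points, so $I_{zz}=1$ and the mixed components $I_{za}$ vanish. The component of $I$ along the two radial directions is $(1-\cosh\eta\cos\alpha)/(\cosh\eta-\cos\alpha)$. Including a factor $i$ for each Lorentzian time index,
\begin{equation}
\langle T^{zz}T^{zz}\rangle=\frac{d-1}{d}\,\frac{C_T}{\sigma^d},\qquad
\langle T^{zt}T^{zt}\rangle=\frac{C_T}{2\sigma^d}\left(\frac{2\sinh^2\eta}{\sigma}-\cosh\eta\right).
\end{equation}

The average of $(1-2q\cos\alpha+q^2)^{-a}$ over the unit sphere in $\mathbb R^m$ is $F(a,a+1-\frac m2;\frac m2;q^2)$. With $m=d-1$, $a=d$ and $q=e^{-\eta}$, the average over the equator is
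\begin{equation}
\overline{\sigma^{-d}}=e^{-d\eta}F\!\left(d,\tfrac{d+3}2;\tfrac{d-1}2;e^{-2\eta}\right)=\sum_{n\ge0}\frac{(d)_n}{n!}\,\frac{\omega^2-1}{d^2-1}\,e^{-\omega\eta},\qquad\omega=d+2n .
\label{avg}
\end{equation}
It follows that
\begin{equation}
\langle DD\rangle=2^d\Lambda\sum_{n\ge0}\frac{(d)_n}{n!}\,(\omega^2-1)\,e^{-\omega\eta}.
\label{DD}
\end{equation}

For the second correlator we use the binomial series
\begin{equation}
(2\sinh\eta)^{-p}=\sum_{n\ge0}\frac{(p)_n}{n!}\,e^{-(p+2n)\eta}
\label{binomial}
\end{equation}
to sum eq.~(\ref{avg}):
\begin{equation}
\overline{\sigma^{-d}}=\frac{\partial_\eta^2-1}{d^2-1}\,(2\sinh\eta)^{-d}=2^{-d}\left(\frac1{\sinh^d\eta}+\frac{d}{(d-1)\sinh^{d+2}\eta}\right).
\end{equation}
The derivative of $\sigma^{-d}$ with respect to $\cosh\eta$ is $-2d\,\sigma^{-d-1}$. This gives $\overline{\sigma^{-d-1}}$, and hence
\begin{equation}
\langle JJ\rangle=\frac{\mathcal A^2C_T}{2^d(d-1)}\,\frac{\cosh\eta}{\sinh^{d+2}\eta}=-\frac{d\,\Lambda}{d-1}\,\partial_\eta\frac1{\sinh^{d+1}\eta}.
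\label{JJ}
\end{equation}

The stress tensor acting on the vacuum creates only states with $\omega\ge d$. So eq.~(\ref{cons}) can be inverted term by term. Dividing the terms of eq.~(\ref{DD}) by $(\omega^2-1)^2$, and those of eq.~(\ref{JJ}) by $\omega^2$, gives eqs.~(\ref{BB}) and (\ref{HH}). The first of these is a correlator of two modular Hamiltonians, of the kind studied in \cite{Long,Bub}.

\section{Details of the optimal windows}
\label{appB}

For a window $h$ and $\re\eta>0$ define
\begin{equation}
\Psi(\eta)=\int\frac{h(t)\,dt}{\sinh^p(\eta-it)},
\end{equation}
with $p=d$ for $h_B$, $h_P$, $h_E$, and $p=d+1$ for $h_H$. In the first three cases let $W(\eta)=\cav B^V(-i\eta)B^V[h]\vac$. Eqs.~(\ref{BB}) and (\ref{binomial}) give, term by term,
\begin{equation}
W(\eta)=\Lambda\int_\eta^\infty\sinh(\eta'-\eta)\,\Psi(\eta')\,d\eta',\qquad W''-W=\Lambda\Psi .
\label{WB}
\end{equation}
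For $h_H$ let $W(\eta)=\cav H^V(-i\eta)H^V[h]\vac$. Then eq.~(\ref{HH}) gives
\begin{equation}
W(\eta)=\frac{d\,\Lambda}{d-1}\int_\eta^\infty\Psi(\eta')\,d\eta' .
\label{WH}
\end{equation}

To compute $\Psi$ we substitute $x=\tan t$, $y=\tanh\eta$ and $a=\tan R$. With $N=\sinh^2\eta+k^2$,
\begin{equation}
\begin{gathered}
\sinh(\eta-it)=\cosh\eta\,\cos t\,(y-ix),\\
k^2-\sin^2t=k'^2\cos^2t\,(a^2-x^2),\qquad y^2+a^2=\frac{N}{k'^2\cosh^2\eta}.
\end{gathered}
\end{equation}
For each window in eq.~(\ref{windows}) all powers of $\cos t$ cancel. What remains is Feynman's formula for combining the denominators $y\pm ia$,
\begin{equation}
\int_{-a}^a\frac{(a^2-x^2)^{p/2-1}}{(y-ix)^p}\,dx=\frac{\beta_p\,a^{p-1}}{(y^2+a^2)^{p/2}} .
\end{equation}
This covers $h_E$ and $h_H$. For the other two we take $p=d-1$, differentiate in $y$, and use $x=i(y-ix)-iy$ to get
\begin{equation}
\int_{-a}^a\frac{(a^2-x^2)^{(d-3)/2}}{(y-ix)^d}\begin{pmatrix}1\\x\end{pmatrix}dx=\frac{\beta_{d-1}\,a^{d-2}}{(y^2+a^2)^{(d+1)/2}}\begin{pmatrix}y\\ia^2\end{pmatrix}.
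\end{equation}
The results are
\begin{equation}
\begin{aligned}
\Psi_B&=\beta_{d-1}\,k^{d-2}k'^{\,d}\,\frac{\sinh\eta}{N^{(d+1)/2}},\qquad&
\Psi_P&=i\beta_{d-1}\,k^{d}k'^{\,d-2}\,\frac{\cosh\eta}{N^{(d+1)/2}},\\
\Psi_H&=\beta_{d+1}\,\frac{(kk')^d}{N^{(d+1)/2}},&
\Psi_E&=\beta_d\,\frac{(kk')^{d-1}}{N^{d/2}} .
\end{aligned}
\label{Psi}
\end{equation}

These functions, and therefore the corresponding $W$, continue analytically through the strip $|\operatorname{Im}\eta|<R$. On the segment $\eta=it$, $|t|<R$, we have $N=k^2-\sin^2t>0$. So $\Psi_B$, $\Psi_P$ and $\Psi_E'$ are imaginary there, and $\Psi_H$ is real. By eq.~(\ref{WB}), the real parts of $W_B(it)$, $W_P(it)$ and $W_E'(it)$ are annihilated by $\partial_t^2+1$. By eq.~(\ref{WH}), the real part of $W_H(it)$ is constant. On the real axis $W_P$ is imaginary and the other three are real, which fixes the initial conditions at $t=0$:
\begin{equation}
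\begin{aligned}
\re W_B(it)&=\Lambda\cos t\int_0^\infty\!\Psi_B\sinh\eta\,d\eta,\quad&
\re W_P(it)&=-i\Lambda\sin t\int_0^\infty\!\Psi_P\cosh\eta\,d\eta,\\
\re W_H(it)&=\frac{d\,\Lambda}{d-1}\int_0^\infty\!\Psi_H\,d\eta,&
-\re W_E'(it)&=\Lambda\cos t\int_0^\infty\!\Psi_E\cosh\eta\,d\eta .
\end{aligned}
\label{ReW}
\end{equation}
Note that $-\partial_\eta$ inserts a factor of $H$, and that $\int_0^\infty N^{-d/2}\cosh\eta\,d\eta=\frac12\beta_{d-1}k^{1-d}$.

The normalizations follow from the substitution $\sin t=ku$ and Euler's integral for $F$:
\begin{equation}
\begin{aligned}
\textstyle\int h_B\cos t\,dt&=\beta_{d-1}\,k^{d-2}F(-\tfrac12,\tfrac12;\tfrac d2;k^2),\\
\textstyle\int h_P\sin t\,dt&=d^{-1}\beta_{d-1}\,k^dF(\tfrac12,\tfrac32;\tfrac d2+1;k^2),\\
\textstyle\int h_H\,dt&=\beta_{d+1}\,k^dF(\tfrac12,\tfrac12;\tfrac d2+1;k^2),\\
\textstyle\int h_E\cos t\,dt&=\beta_d\,k^{d-1}.
\end{aligned}
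\label{M}
\end{equation}
The other conditions in eq.~(\ref{norm}) hold by parity. Dividing eq.~(\ref{ReW}) by eq.~(\ref{M}) gives eq.~(\ref{key}), with the constants of eqs.~(\ref{mainB})--(\ref{mainE}).

We must also approximate these windows by smooth ones. A window that behaves as $(R-|t|)^b$ at its ends has Fourier transform $\hat h(\omega)=O(\omega^{-b-1})$, locally uniformly in $R$. In all four cases the terms of the sum over $\omega$ for the quantity being minimized are then $O(\omega^{-2})$. Take the window for a slightly smaller $R$, convolve it with a narrow bump $\phi$, and normalize. Here $\phi$ is smooth, even and nonnegative with unit integral, so $|\hat\phi|\le1$. The new window is smooth and supported in $|t|<R$. By dominated convergence the vectors $Q_0\vac$ tend to $\psi$ in norm, and for $h_E$ they do so in the norm $\|H^{1/2}\cdot\|$. In particular eq.~(\ref{key}) gives $\langle\psi_E|H|\psi_E\rangle=v_E$, and this value is approached by smooth windows.

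Finally we prove eq.~(\ref{mainE}). The vector $H\psi_E$ is not normalizable, so we cannot use it directly. Instead take $R'>R$ and a bump $\phi$ supported in $|t|<R'-R$, and let $\chi=\hat\phi(H)\,\psi_E(R')$. Then $H\chi\in\mathcal H_\Sigma$, and for $|t|<R$
\begin{equation}
\re\cav B^V(t)H|\chi\rangle=\hat\phi(1)\,v_E(R')\cos t .
\end{equation}
The argument of section~\ref{general} applies with $H\chi$ in place of $\psi_B$. It gives $\re\langle\chi|HQ_B\vac=\hat\phi(1)\,v_E(R')$ for every smoothing of half width $R$. Since $\langle\chi|H|\chi\rangle\le v_E(R')$, the Schwarz inequality gives
\begin{equation}
\cav Q_BHQ_B\vac\ge\hat\phi(1)^2\,v_E(R').
\end{equation}
As $R'\to R$ we have $\hat\phi(1)\to1$, and eq.~(\ref{mainE}) follows.

\section{Details of the non-conformal case}
\label{appC}

In Minkowski space let $z$ be the coordinate normal to the boundary, and define
\begin{equation}
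\Phi(t,z)=\int_{z'>z}dz'\,d^{d-2}x_\perp\,(z'-z)\,T^{tt}(t,z',x_\perp).
\end{equation}
By conservation, $\partial_z^2\Phi$, $-\partial_t\partial_z\Phi$ and $\partial_t^2\Phi$ are the transverse integrals of $T^{tt}$, $T^{tz}$ and $T^{zz}$. We consider the smoothings made from these components that are uniform along the boundary. They have the form $Q_B=\int dt\,dz\,h\,\Phi$, where $h(t,z)$ is smooth and supported in $|t|+|z|<w/2$, with unit integral and vanishing first moments.

The field $\Phi$ is a scalar under boosts of the $(t,z)$ plane. Its variance per unit area has the spectral representation
\begin{equation}
\frac{(\Delta Q_B)^2}{A}=\int_{\omega>|p|}d\omega\,dp\ \varrho(M)\,|\hat h(\omega,p)|^2,\qquad M^2=\omega^2-p^2 .
\end{equation}
In a CFT $\varrho=\varrho_0M^{d-4}$, with $\varrho_0$ proportional to $C_T$. We assume that $\varrho=\varrho_0M^{d-4}g(M)$, where $g$ is bounded and $g\to1$ as $M\to\infty$. For a window at a single instant, $\hat h$ does not decay with $\omega$ and the integral diverges for $d\ge3$. This is the known fact that smoothing in space alone is not enough \cite{Helfer}.

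Rescale the coordinates so that $h$ is supported in $|t|+|z|<1$, and set $p=s\omega$. Then $\hat h(\omega,s\omega)$ is the Fourier transform of $f_s(t)=\int dz\,h(t+sz,z)$. This is a real window in $|t|<1$ with unit integral, and
\begin{equation}
\left(\frac w2\right)^{d-2}\frac{(\Delta Q_B)^2}{A}=\varrho_0\int_{-1}^1ds\,(1-s^2)^{\frac{d-4}2}\int_0^\infty d\omega\,\omega^{d-3}\,g\!\left(\frac{2\omega\sqrt{1-s^2}}{w}\right)|\hat f_s(\omega)|^2 .
\label{slices}
\end{equation}
Let $m$ be the infimum of $\int_0^\infty\omega^{d-3}|\hat f|^2d\omega$ over such windows $f$. It is enough to take $f$ even. For $g=1$ each inner integral is at least $m$, and they all approach $m$ together when $h\to f(t)\delta(z)$ with $f$ nearly optimal. So the infimum of eq.~(\ref{slices}) is that over windows in time. The correlator of $\Phi(t,0)$ is the short time limit of eq.~(\ref{BB}). The calculation of appendix~\ref{appB} therefore applies, with $\sin$ and $\sinh$ replaced by their arguments, $\cos$ and $\cosh$ by $1$, and $W''=\Lambda\Psi$. It gives the value in eq.~(\ref{flat}).

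For general $g$, a fixed $h$ gives the conformal variance as $w\to0$, by dominated convergence. This bounds the limit of the infimum from above. For the lower bound we must show that a window cannot gain by hiding its weight at low frequencies. The Schwarz inequality and Parseval's identity give
\begin{equation}
\sup|\hat f|^2\le2\int f^2dt\le\frac2\pi\left(\sup|\hat f|^2+\int_1^\infty|\hat f|^2d\omega\right),
\end{equation}
and so $\sup|\hat f|^2\le2\int_1^\infty\omega^{d-3}|\hat f|^2d\omega$. For $\omega_0\le1$ it follows that every window obeys
\begin{equation}
\int_{\omega_0}^\infty\omega^{d-3}|\hat f|^2d\omega\ge\frac{m}{1+2\omega_0}.
\end{equation}
Given $\epsilon>0$, choose $M_0$ such that $g\ge1-\epsilon$ for $M>M_0$, and let $\omega_0=M_0w/(2\sqrt{1-s^2})$. Whenever $\omega_0\le1$, the inner integral in eq.~(\ref{slices}) is at least $(1-\epsilon)m/(1+2\omega_0)$, independently of $h$. At each fixed $s$ we have $\omega_0\to0$ as $w\to0$. Fatou's lemma then bounds the limit of the infimum from below by $1-\epsilon$ times the conformal value. Since $\epsilon$ is arbitrary,
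\begin{equation}
\lim_{w\to0}\ \inf_h\ \frac{w^{d-2}(\Delta K)^2}{A}=\frac{\pi^2\kappa_d\,C_T}{d(d-2)} .
\end{equation}

\begin{thebibliography}{99}

\bibitem{BK} R.~Brustein and J.~Kupferman, \emph{Black hole entropy divergence and the uncertainty principle}, arXiv:1010.4157.

\bibitem{tHooft} G.~'t Hooft, \emph{On the quantum structure of a black hole}, Nucl.\ Phys.\ B \textbf{256} (1985) 727.

\bibitem{Heisenberg} W.~Heisenberg, \emph{\"Uber Energieschwankungen in einem Strahlungsfeld}, Ber.\ S\"achs.\ Akad.\ Wiss.\ Leipzig \textbf{83} (1931) 3.

\bibitem{Bekenstein} J.~D.~Bekenstein, \emph{Do we understand black hole entropy?}, gr-qc/9409015.

\bibitem{BY} R.~Brustein and A.~Yarom, \emph{Thermodynamics and area in Minkowski space: heat capacity of entanglement}, hep-th/0311029.

\bibitem{Perlmutter} E.~Perlmutter, \emph{A universal feature of CFT R\'enyi entropy}, arXiv:1308.1083.

\bibitem{deBoer} J.~de Boer, J.~J\"arvel\"a and E.~Keski-Vakkuri, \emph{Aspects of capacity of entanglement}, arXiv:1807.07357.

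\bibitem{VZ} E.~Verlinde and K.~M.~Zurek, \emph{Spacetime fluctuations in AdS/CFT}, arXiv:1911.02018.

\bibitem{Long} J.~Long, \emph{Correlation function of modular Hamiltonians}, arXiv:1907.00646.

\bibitem{Bub} M.~W.~Bub and A.~Sivaramakrishnan, \emph{Correlation functions of von Neumann entropy}, arXiv:2506.10917.

\bibitem{FSV} B.~Freivogel, A.~J.~Speranza and E.~Verlinde, \emph{Quantum fluctuations of the black hole horizon}, arXiv:2606.28243.

\bibitem{FH} C.~J.~Fewster and S.~Hollands, \emph{Quantum energy inequalities in two-dimensional conformal field theory}, math-ph/0412028.

\bibitem{BW} S.~L.~Braunstein and Z.-W.~Wang, \emph{The modular energy range of an interval in chiral conformal field theory}, arXiv:2609.27830.

\bibitem{BDL} D.~Buchholz, S.~Doplicher and R.~Longo, \emph{On Noether's theorem in quantum field theory}, Ann.\ Phys.\ \textbf{170} (1986) 1.

\bibitem{CM} H.~Casini and L.~Martinek, \emph{Standard translation twists and an operator-bounded energy inequality}, arXiv:2310.06961.

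\bibitem{HL} P.~D.~Hislop and R.~Longo, \emph{Modular structure of the local algebras associated with the free massless scalar field theory}, Commun.\ Math.\ Phys.\ \textbf{84} (1982) 71.

\bibitem{CHM} H.~Casini, M.~Huerta and R.~C.~Myers, \emph{Towards a derivation of holographic entanglement entropy}, arXiv:1102.0440.

\bibitem{OP} H.~Osborn and A.~Petkou, \emph{Implications of conformal invariance in field theories for general dimensions}, hep-th/9307010.

\bibitem{BGL} R.~Brunetti, D.~Guido and R.~Longo, \emph{Modular structure and duality in conformal quantum field theory}, Commun.\ Math.\ Phys.\ \textbf{156} (1993) 201.

\bibitem{Takesaki} M.~Takesaki, \emph{Conditional expectations in von Neumann algebras}, J.\ Funct.\ Anal.\ \textbf{9} (1972) 306.

\bibitem{Getoor} R.~K.~Getoor, \emph{First passage times for symmetric stable processes in space}, Trans.\ Amer.\ Math.\ Soc.\ \textbf{101} (1961) 75.

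\bibitem{Helfer} A.~D.~Helfer, \emph{The stress-energy operator}, Class.\ Quant.\ Grav.\ \textbf{13} (1996) L129.

\end{thebibliography}

\end{document}
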